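\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\We{{\bm\wedge}}
\def\Top{{\bf Top}}
\def\R{{\bf R}}
\def\Cosp{\mathbb{C}{\rm osp}_*(\Top)}
\def\Cof{\mathbb{C}{\rm of}_*(\Top)}
\def\Cob{\mathbb{C}{\rm ob}}
\def\id{{\rm id}}
\def\sgn{{\rm sgn}}
\def\ph{\varphi}
\def\al{\alpha}
\def\dd{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Ndt{\par\smallskip\noindent}

\begin{document}

\title{Cubical cospans and smooth cobordisms without collars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grandis built a weak cubical category of topological cospans with assigned collars, and left open its analogue for smooth cobordisms. We remove the collars from the first construction and carry out the second, again without collars. Compact manifolds with faces form a symmetric weak cubical category of unbounded degree, whose transversal maps include {\it all} diffeomorphisms. We then classify the natural rules for gluing such manifolds: each comes from a flat vector field on the line, and is automatically coherent. Finally, a structure of this kind exists in class $C^r$ if and only if $r=0$ or $r=\infty$.
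\end{abstract}

\section*{Introduction}

This paper starts from Grandis's series on cospans \cite{G1,G2,G3}, and mostly from its third part.

The cubical cospans of spaces are the functors $u\colon\We^n\to\Top$, where $\We$ is the ordered set $-1\to0\leftarrow1$. Under concatenation by pushouts they form a symmetric weak cubical category $\Cosp$. Pushouts are not homotopy invariant, and the main theorem of \cite{G3} (see 4.4 and 4.5 there) deals with this by restricting to cospans with {\it assigned collars}.

For smooth cobordisms, \cite{G3} obtains only a {\it quasi} cubical category. Its unit comparisons are not invertible, one cubical relation fails, and its transversal maps are merely continuous. A {\it weak} cubical category of cobordisms is expected in \cite[6.1]{G3}, again with assigned collars, but is not constructed.

We first prove the topological theorem for a larger class of cospans, which carry no additional data and represent every cubical cospan up to weak equivalence (Theorem \ref{cof}). Our main results concern manifolds.

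\Ndt (a) {\it Existence} (Theorem \ref{main}). Closed $k$-manifolds and their smooth cubical cobordisms form a symmetric weak cubical category with strict units. No collars are assigned. The transversal maps can be taken to be all the smooth maps having a locally constant, finite order of contact with the faces. In particular they include every diffeomorphism.

\Ndt (b) {\it Classification} (Theorem \ref{class}). The construction depends on a germ of homeomorphism of the line, called a profile. Every natural rule for gluing smooth cubes comes from a profile, which is unique up to a smooth change of coordinate.

\Ndt (c) {\it Range of validity} (Theorem \ref{range}). Cubical cobordisms of class $C^r$, with all their isomorphisms, form a weak cubical category over $\Cosp$ precisely when $r=0$ or $r=\infty$.

\smallskip
Two features of (a) may look like defects. The degeneracies do not raise dimension, and the inclusion of a cobordism in a concatenation is not smooth along the glued face. Section 6 shows that both are unavoidable, and that our transversal maps are the most general ones, flat maps apart.

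Other higher categories of cobordisms are due to Morton \cite{Mo} in degree 2, and to Feshbach--Voronov \cite{FV}, whose pseudo $n$-fold categories have no transpositions. There are also the constructions of B\"okstedt--Madsen \cite{BM}, Calaque--Scheimbauer \cite{CS} and Grady--Pavlov \cite{GP}. To our knowledge, all of these control the smooth gluing by collars, germs or embeddings, or pass to diffeomorphism classes.

The analytic device behind (a) is known. Muller and Tsuboi \cite{Ts} flattened diffeomorphisms by conjugating them with $e^{-1/x}$. Parkhe \cite{Pa} applied this conjugation twice in a collar, and proved that all compatible pairs of diffeomorphisms of two manifolds with boundary then glue smoothly. This is the closest earlier result; it is essentially our Lemma \ref{broken} for diffeomorphisms and one particular profile. Related changes of smooth structure are the logarithmic blow-up of \cite{HMM}, the stretchings of \cite{Kl}, and the gluing profiles of Hofer--Wysocki--Zehnder, used functorially in \cite[3.3]{Jo}, whose name we borrow. What we add is the coherent structure in all degrees, the larger class of maps, and the results (b) and (c). The last of these disproves the extension of Parkhe's theorem to finite $r\ge1$, asserted in Remark 2 of the arXiv version of \cite{Pa}, in dimension at least 2.

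Throughout, $\al=\pm1$ and {\it smooth} means $C^\infty$. A smooth function is {\it flat} at a point if its Taylor series there is zero. A {\it sector} is a finite product of copies of $\R$ and $[0,\infty[$. Charts are shrunk without mention. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\section{Cofibred cubical cospans}

We recall the ambient structure, and replace the collars of \cite{G3} with a cofibration condition.

\subsection{The ambient structure}\label{amb}
The faces $\dd^\al_i$, degeneracies $e_i$ and transpositions $s_i$ of an $n$-cospan are obtained by fixing, ignoring or exchanging variables. If $\dd^+_iu=\dd^-_iv$, pushouts give the concatenation $u+_iv$. A {\it transversal map} is a natural transformation. It is {\it special} if its components at the $2^n$ vertices are identities. It is a {\it weak equivalence} if it is special and all its components are homotopy equivalences.

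With a suitable choice of pushouts, these data form a unitary symmetric weak cubical category (\cite{G1}; see \cite[1.6]{G3}). All the axioms of a symmetric cubical category hold strictly, except associativity and interchange. These hold up to the canonical special isomorphisms
\begin{equation}\label{comp}
\begin{array}{l}
\kappa\colon u+_1(v+_1w)\to(u+_1v)+_1w,\\[3pt]
\chi\colon(u+_1v)+_2(u'+_1v')\to(u+_2u')+_1(v+_2v'),
\end{array}
\end{equation}
and their transposes.

We shall lift this structure to cospans with further properties or data, and to subcategories of transversal maps. For this it suffices to lift the operations, with their strict axioms, and to check that $\kappa$ and $\chi$ are isomorphisms in the new sense. Indeed, naturality and coherence are equations between transversal maps, which can be tested in $\Cosp$. The additional hexagon of \cite{FV} holds as well, since it consists of canonical isomorphisms between colimits of one diagram.

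\subsection{Cofibred cospans}
Let $u$ be an $n$-cospan of closed embeddings. We view its spaces as subspaces of the {\it centre} $X=u(0,\dots,0)$. We put $X^\al_i=u(0,\dots,\al,\dots,0)$, with $\al$ in place $i$, and $X^0_i=X$. Consider the condition
\begin{equation}\label{int}
u(t)=X_1^{t_1}\cap\dots\cap X_n^{t_n}\qquad(t\in\We^n),
\end{equation}
which says that the squares of $u$ in two distinct directions are pullbacks. We call $u$ {\it cofibred} if it satisfies (\ref{int}) and all its maps are closed Hurewicz cofibrations.

The cospan underlying a collared cospan is cofibred. In fact, a map with a collar is a closed cofibration, and (\ref{int}) follows from the pullback condition on collars \cite[4.1]{G3}, restricted to their bases. Cofibration conditions in degree 1 are used in \cite{To}, and dual conditions in degree at most 2 in \cite{FP}.

\subsection{Concatenating cofibred cospans}

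\begin{thm}\label{cof}
{\rm(a)} Cofibred cospans, with all their transversal maps, form a symmetric weak cubical subcategory $\Cof\subset\Cosp$.

{\rm(b)} For consecutive cofibred cospans, the canonical map from their concatenation by homotopy pushouts to $u+_iv$ is a weak equivalence.

{\rm(c)} Every cubical cospan $u$ receives a natural weak equivalence $Qu\to u$ from a cofibred one.
\end{thm}

\begin{proof}
(a) Only stability under $+_1$ needs proof. Let $X,Y,Z$ be the centres of $u$, $v$ and $w=u+_1v$, and let $A=X\cap Y$ be the centre of the common face. For $t\in\We^{n-1}$ put $X_t=u(0,t)$, $Y_t=v(0,t)$ and $A_t=u(1,t)$.

By (\ref{int}) we have $X_t\cap A=A_t=Y_t\cap A$. Hence $w(0,t)$ is the closed subspace $Z_t=X_t\cup Y_t$ of $Z$, and its traces on $X$ and $Y$ are $X_t$ and $Y_t$. This gives (\ref{int}) for $w$.

The map $w(-1,t)\to Z_t$ is a map of $u$ followed by a pushout of $A_t\to Y_t$, so it is a closed cofibration. The case of $w(1,t)\to Z_t$ is symmetric. For $t\le t'$, the three inclusions
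$$Z_t\ \subset\ X_t\cup A_{t'}\cup Y_t\ \subset\ X_{t'}\cup Y_t\ \subset\ Z_{t'}$$
are pushouts of
$$A_t\subset A_{t'},\qquad X_t\cup A_{t'}\subset X_{t'},\qquad Y_t\cup A_{t'}\subset Y_{t'}.$$
The first of these is a map of $u$. The other two are closed cofibrations by Lillig's theorem \cite{Li}: if the inclusions of $B$, $C$ and $B\cap C$ in a space are closed cofibrations, so is the inclusion of $B\cup C$.

(b) If one leg of a span is a cofibration, the map from its double mapping cylinder to its pushout is a homotopy equivalence.

(c) Let $Qu(t)$ be the Bousfield--Kan homotopy colimit of $u$ over the ordered set $\{t'\mid t'\le t\}$. This set has a top element, so that $Qu(t)\to u(t)$ is a homotopy equivalence. It is the identity when $t$ is a vertex.

The space $Qu(t)$ is built by attaching $u(t^0)\times\Delta^m$ along $u(t^0)\times\dd\Delta^m$, once for each chain $t^0<\dots<t^m\le t$. Therefore the maps of $Qu$ are closed cofibrations. Condition (\ref{int}) holds because a chain lies below $t$ if and only if it lies below each $(0,\dots,t_i,\dots,0)$.
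\end{proof}

\subsection{Comments}
Dropping the collars also removes a difficulty. In \cite[2.5]{G3}, the concatenation $U+_1V$ takes its negative pre-collar from $U$. If $U$ is degenerate and $V$ is a non-empty cylinder, this pre-collar is constant along the interval, and is not a collar. The stability theorem of \cite{G3} thus needs an amended formula on degenerate components. We make no use of that theorem.

\section{Smooth cubes and profiles}

We define the cubes and maps of the smooth structure, and prove the local lemma on which their concatenation rests. An integer $k\ge0$ is fixed.

\subsection{Smooth cubes}\label{cubes}
A {\it smooth $n$-cube} is an $n$-cospan $u$ of closed embeddings satisfying (\ref{int}), whose centre $X$ is given the structure of a compact smooth manifold with corners. Its components may have different dimensions. Each component $K$ must have a set $S\subset\{1,\dots,n\}$ of {\it thick} directions, the others being {\it thin}, such that:

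\Ndt (i) $\dim K=k+|S|$;

\Ndt (ii) $K$ is contained in $X^-_i\cap X^+_i$ if $i\notin S$, and is disjoint from it if $i\in S$;

\Ndt (iii) every $p\in K$ has an {\it adapted chart}. This is a chart centred at $p$, with values in a sector, whose half-line coordinates $x_i$ correspond bijectively to the faces $X^\al_i$ with $i\in S$ and $p\in X^\al_i$, each such face having equation $x_i=0$.

\smallskip
We also say that $X$ is $i$-thick or $i$-thin at the points of $K$.

The cubes which are thick in all directions are the compact cubical cobordisms of \cite[6.3]{G3}. Up to isomorphism, a general cube is a finite sum of these and of their degeneracies. Smooth cubes are cofibred, because their faces admit collars \cite[Lemma 2.1.6]{La}.

Faces inherit smooth structures, while degeneracies and transpositions leave the centre unchanged. Smooth cubes thus form a symmetric cubical set. Consecutive cubes are required to induce the same smooth structure on their common face.

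We write $E_i(u)$ for the {\it cylinder} on $u$ in a new direction $i$. It has centre $X\times[0,1]$, and both its $i$-faces are $u$.

\subsection{Regular maps}
A transversal map $f\colon u\to u'$ is determined by its central component $f\colon X\to X'$. We call it {\it regular} if this component is smooth, $f^{-1}(X'^\al_i)=X^\al_i$ for all $i$ and $\al$, and the half-line coordinates of adapted charts at $p$ and $f(p)$ always satisfy
\begin{equation}\label{reg}
x'_i\circ f=a_i\,x_i^{m_i}\qquad(a_i>0\text{ smooth},\ \ m_i\ge1\text{ an integer}).
\end{equation}
It is {\it neat} if all the exponents $m_i$ are 1.

Regular maps preserve thick and thin directions, by \ref{cubes}(ii). Both classes are closed under composition, faces, degeneracies and transpositions. Every {\it isomorphism} of smooth cubes, that is, every diffeomorphism matching the faces, is neat. In degree 0 all smooth maps are neat.

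\subsection{Profiles}
Let $\ph$ be a germ of increasing homeomorphism of $(\R,0)$ which is a diffeomorphism away from 0. In the coordinate $s=\ph(x)$, the Euler field $x\,\dd_x$ becomes $\nu(s)\,\dd_s$, where
\begin{equation}
\nu(\ph(x))=x\ph'(x),\qquad\nu(0)=0.
\end{equation}
We call $\ph$ a {\it profile} if $\nu$ is smooth and flat at 0. Two profiles $\ph,\psi$ are {\it equivalent} if $\psi\ph^{-1}$ is a germ of diffeomorphism.

A profile is {\it slow} if, for each integer $m\ge1$, the map $x\mapsto\sgn(x)|x|^m$, read in the coordinate $s$, differs from the identity by a smooth function flat at 0. An example is
\begin{equation}\label{triple}
\ph_0(x)=\frac{\sgn(x)}{\log\log\log(1/|x|)}.
\end{equation}
In fact $\ph_0$ is odd, and for $s=\ph_0(x)>0$ one finds
$$\nu(s)=s^2\exp(-1/s-e^{1/s}),\qquad
\ph_0(x^m)=\frac{s}{1+s\log(1+e^{-1/s}\log m)}.$$
The conjugation of \cite{Pa} corresponds to the profile with two logarithms.

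\begin{lemma}\label{prof}
Let $\ph$ be a profile, $s=\ph(x)$ and $\omega(x)=\nu(\ph(x))$.

{\rm(a)} For every $\epsilon>0$ we have $|\ph(x)|\ge|\omega(x)|\ge|x|^\epsilon$ near $0$. Moreover $\omega(cx)/\omega(x)\to1$ as $x\to0$, locally uniformly in $c>0$.

{\rm(b)} The functions $x_+$ and $x_-$ are smooth functions of $s$.

{\rm(c)} The function $\ph(ax_+-bx_-)$ is smooth in $(s,a,b)$, for $a,b>0$ and $s$ near $0$.
\end{lemma}

\begin{proof}
The derivative of $\log|\omega|$ with respect to $\log|x|$ is $\nu'(s)$, which tends to 0. Together with $|\nu(s)|\le|s|$, this gives (a).

For $s\ne0$ we have $dx/ds=x/\nu(s)$. By induction, $d^jx/ds^j=xP_j(s)/\nu(s)^j$, where $P_j$ is smooth at 0. All these derivatives tend to 0, by (a). Thus $x$ is a smooth function of $s$, flat at 0, and (b) follows.

Since $\nu$ is flat, the fields $\nu_+\dd_s$ and $-\nu_-\dd_s$ are smooth. The function in (c) is the composite of their flows, at times $\log a$ and $\log b$.
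\end{proof}

\subsection{Broken maps become smooth}
Let $E$ be a sector. A map defined near a point of $\{0\}\times E$ in $\R\times E$ will be called {\it broken} if it is continuous, and smooth on each of the closed halves $x\ge0$ and $x\le0$.

\begin{lemma}\label{broken}
Let $\ph$ be a profile and $F(x,z)$ a broken real function.

{\rm(a)} $F$ is a smooth function of $(s,z)=(\ph(x),z)$.

{\rm(b)} Suppose that $F=a\,x^m$ for $x\ge0$ and $F=-b\,|x|^l$ for $x\le0$, where $m,l$ are positive integers and $a,b$ are smooth and positive on the respective halves. If $m=l=1$, or if $\ph$ is slow, then $\ph\circ F$ is a smooth function of $(s,z)$.
\end{lemma}

\begin{proof}
Point (a) follows from Lemma \ref{prof}(b) and the identity
$$F(x,z)=F(x_+,z)+F(-x_-,z)-F(0,z).$$

For (b), put $y=x_+^m-x_-^l$. Under either hypothesis, $\ph(y)$ is a smooth function of $s$. We have
$$F=a(x_+,z)\,y_+-b(-x_-,z)\,y_-,$$
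and the two coefficients are positive smooth functions of $(s,z)$. Lemma \ref{prof}(c) applies.
\end{proof}

\section{The weak cubical category of smooth cobordisms}

A profile $\ph$ is now fixed. It determines a smooth structure on every concatenation of smooth cubes, with no further choice.

\subsection{The seam}\label{seam}
Let $u,v$ be $i$-consecutive smooth cubes. Their centres $X,Y$ are closed subspaces of the centre $Z$ of $u+_iv$, which is compact Hausdorff. They meet in $A=X^+_i=Y^-_i$. At a point of $A$ they have the same thick directions $j\ne i$, since these can be read on $A$. The {\it seam} $\Sigma\subset A$ is the set of points at which both are $i$-thick. It is a union of components of $A$, disjoint from $Z^-_i$ and $Z^+_i$.

If $p\in Z\setminus\Sigma$, then $X$ or $Y$ is a neighbourhood of $p$ in $Z$, and has the same faces as $Z$ near $p$. This is clear for $p\notin A$. If $p\in A$ and $X$, say, is $i$-thin at $p$, then $X=X^-_i=A\subset Y$ near $p$. When both are $i$-thin at $p$, they coincide with $A$ near $p$, as smooth manifolds. Thus $Z\setminus\Sigma$ has a {\it given} smooth structure, with adapted charts.

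Now let $p\in\Sigma$. Choose adapted charts $(x_i,z)$ of $X$ and of $Y$ at $p$ which induce the same chart $z$ of $A$. This can be arranged by a change of the variables $z$ in one of them. Put $x=-x_i$ on $X$ and $x=x_i$ on $Y$. We obtain a topological chart $(x,z)$ of $Z$, called a {\it broken chart}, and we declare
\begin{equation}\label{chart}
(\ph(x),z)
\end{equation}
to be a smooth chart.

These charts are compatible with the given structure off the seam. They are also compatible with each other. In fact, the transition between two broken charts is a broken map, whose first component has the form of Lemma \ref{broken}(b) with $m=l=1$. The charts (\ref{chart}) are adapted, and $u+_iv$ becomes a smooth cube, written $u+_i^\ph v$ when necessary.

The construction is {\it local}: near $p$, it only depends on the germs at $p$ of the pieces which contain $p$.

\subsection{The main theorem}

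\begin{thm}\label{main}
For every $k\ge0$ and every profile $\ph$, smooth cubes and neat maps, with the concatenations $+_i^\ph$, form a unitary symmetric weak cubical category $\Cob_*^\ph(k)$. If $\ph$ is slow, for instance $\ph=\ph_0$, the same holds with all regular maps.

Forgetting smooth structures gives a strict symmetric cubical functor to $\Cof$. Each concatenation is isomorphic, by a special map, to the classical gluing of the same cubes along collars.
\end{thm}

\begin{proof}
We follow the procedure of \ref{amb}.

\Ndt (A) {\it The strict axioms.} By \ref{seam}, the $i$-faces of $u+_iv$ are $\dd^-_iu$ and $\dd^+_iv$, as smooth cubes. Broken charts restrict to broken charts on the other faces, and are unaffected by transpositions and degeneracies. Hence concatenation commutes with these operations, as it does in $\Cosp$. If $u$ or $v$ is degenerate in direction $i$, the seam is empty and the other cube keeps its structure. The units are therefore strict.

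\Ndt (B) {\it Concatenation of maps.} Let $f,g$ be $i$-consecutive maps of the class considered. They preserve faces and thick directions, and reflect them, so the preimage of the seam under $f+_ig$ is the seam. Off the seam, $f+_ig$ is locally $f$ or $g$. On the seam it is smooth, by (\ref{reg}) and Lemma \ref{broken}.

It remains to check (\ref{reg}) at a point of the seam, for a half-line coordinate $x_j$ with $j\ne i$. We have $x'_j\circ f=ax_j^m$ and $x'_j\circ g=bx_j^l$. These functions agree on the seam, whence $m=l$, and $a=b$ there. Thus $a$ and $b$ form a positive broken function, which is smooth by Lemma \ref{broken}(a).

\Ndt (C) {\it Associativity.} Identify the centres of the two bracketings by $\kappa$. This space is covered by three closed pieces $X,Y,W$, and we compare its two smooth structures near a point $p$.

If $p\in X\cap W$, then $p\in Y^-_1\cap Y^+_1$, so $Y$ is 1-thin at $p$. Hence at most two pieces contain $p$ and are 1-thick there. By \ref{seam}, attaching a 1-thin piece changes nothing. So either both structures near $p$ are that of a single piece, or both are obtained by (\ref{chart}) from the same two germs, taken in the same order.

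\Ndt (D) {\it Interchange.} Identify the centres of the two sides by $\chi$. This space is covered by four closed pieces $X_{ab}$, where $a,b=\pm$ give the positions in directions 1 and 2. By (\ref{int}), a point of two diagonally opposite pieces belongs to all four. If $p$ belongs to one piece only, or to two adjacent ones only, the two structures agree near $p$ by locality.

Suppose that $p$ belongs to all four. If $X_{a-}$ is 1-thin at $p$, so is $X_{a+}$, and conversely. In this case both structures near $p$ are that of the 2-concatenation of the other two pieces. The case of a 2-thin piece is symmetric.

We may thus assume that the four pieces are thick at $p$ in both directions. We claim that there is a topological chart $(x_1,x_2,z)$ at $p$ such that $(ax_1,bx_2,z)$ is an adapted chart of each $X_{ab}$.

Start with an adapted chart $z$ of the intersection of the four pieces. Extend it to adapted charts $(ax_1,z)$ of the two walls $X_{a-}\cap X_{a+}$, where we set $x_2=0$. Extend it also to adapted charts $(bx_2,z)$ of the two walls $X_{-b}\cap X_{+b}$, where we set $x_1=0$. In each piece, take any adapted chart $(y_1,y_2,\zeta)$, and extend each of our functions $F$ from the two walls of this piece by
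$$F(y_1,y_2,\zeta)=F(y_1,0,\zeta)+F(0,y_2,\zeta)-F(0,0,\zeta).$$
The Jacobian matrix at $p$ is block triangular and invertible. Each new half-line coordinate vanishes on the appropriate face and has positive inward derivative at $p$, so it is a positive multiple of the old one. This proves the claim.

Now $(\ph(x_1),bx_2,z)$ is an adapted chart of $X_{-b}\cup X_{+b}$, and these two charts agree on the common face. They form a broken chart for the subsequent 2-concatenation. Hence $(\ph(x_1),\ph(x_2),z)$ is a smooth chart for the domain of $\chi$. Symmetrically, it is one for the codomain.

\Ndt (E) {\it The classical gluing.} Small collars of $\Sigma$ in $X$ and $Y$, compatible with the other faces, give a neighbourhood $]{-1},1[\,\times\Sigma$ of the seam. Its transverse coordinate is $x$ in the classical structure and $\ph(x)$ in ours. Represent $\ph$ by a homeomorphism of $]{-1},1[$ which is a diffeomorphism off 0 and the identity near the ends. Then $\ph\times\id$, extended by the identity, is the required special isomorphism.
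\end{proof}

If one prefers all continuous transversal maps, as in \cite[Section 6]{G3}, the same proof applies, with point (B) omitted.

\section{The classification of gluing rules}

We show that there is no other natural way of gluing smooth cubes. Associativity and interchange are not assumed.

\subsection{Gluing rules}
A {\it gluing rule} assigns to every pair of $i$-consecutive smooth $n$-cubes, for all $n$ and $i$, a structure of smooth cube on the topological cospan $u+_iv$, so that:

\Ndt (G1) off the seam, it is the given structure;

\Ndt (G2) concatenation commutes with faces and transpositions;

\Ndt (G3) if $f,g$ are $i$-consecutive maps which are isomorphisms onto sums of components, so is $f+_ig$.

\smallskip
By Section 3, each profile defines a gluing rule.

\begin{thm}\label{class}
Every gluing rule is $+^\ph$ for some profile $\ph$, which is unique up to equivalence. In particular, every gluing rule is functorial for all neat maps and defines a symmetric weak cubical category.
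\end{thm}

The proof takes the next three subsections. There is a continuum of distinct rules, for instance those of the inequivalent profiles $\sgn(x)|\ph_0(x)|^c$, $c>0$.

\subsection{A lemma on flows}
The next lemma is due to Montgomery for manifolds without boundary (see \cite[Ch.~V]{MZ}). We include the classical averaging argument, to cover corners.

\begin{lemma}\label{flow}
Let $Z$ be a compact $C^r$ manifold with corners, $1\le r\le\infty$. If $\Phi\colon\R\times Z\to Z$ is a continuous flow and each $\Phi_t$ is $C^r$, then $\Phi$ is $C^r$.
\end{lemma}

\begin{proof}
Choose a $C^r$ immersion $F\colon Z\to\R^N$. For finite $m\le r$, consider the separable Banach space $B_m=C^m(Z,\R^N)$, normed by the suprema of the partial derivatives on finitely many coordinate boxes. These are suprema of difference quotients, so the norm is lower semicontinuous for pointwise convergence.

It follows that the sets $\{t\mid\|F\Phi_t-H\|\le\epsilon\}$ are closed, for $H\in B_m$. For each $\epsilon>0$, countably many of them cover $\R$, and by Baire's theorem their interiors have a dense union. Intersecting these unions for $\epsilon=1,1/2,\dots$, we find a point of continuity of the curve $t\mapsto F\Phi_t\in B_m$. Composition with any $\Phi_\tau$ is a bounded operator, so the curve is continuous everywhere.

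Let $\eta\ge0$ be a smooth function with integral 1, supported near 0. Then $G=\int\eta(\tau)F\Phi_\tau\,d\tau$ is $C^r$ and is $C^1$-close to $F$, hence an immersion. Moreover
$$G\Phi_t=\int\eta(\tau-t)F\Phi_\tau\,d\tau$$
is a smooth curve in each $B_m$. Thus $G\Phi$ is $C^r$. Since $\Phi$ is continuous and $G$ has local left inverses of class $C^r$, the flow $\Phi$ is $C^r$.
\end{proof}

\subsection{The local form of a gluing rule}

\begin{prop}\label{local}
Let the centre $Z$ of $u+_iv$ carry the smooth structure assigned by a gluing rule. Let $(x,z)$ be a broken chart at a point $p$ of the seam. Then $(\ph(x),z)$ is a smooth chart at $p$, for some profile $\ph$.
\end{prop}

\begin{proof}
Smoothness on $Z$ refers here to the assigned structure, and we work near $p$.

Consider a broken vector field, tangent to the seam and to the faces. After a cut-off, it generates flows of automorphisms of $u$ and $v$ which agree on the common face. By (G3) and Lemma \ref{flow}, the resulting flow on $Z$ is smooth. By (G1), its generator is the original field off the seam. We have proved:

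\Ndt $(*)$ every broken field tangent to the seam and to the faces defines a smooth field on $Z$, with the same local flow.

\Ndt (A) {\it Each coordinate $z_j$ is smooth, and $\dd/\dd z_j$ extends from the complement of the seam to a smooth field $D_j$.}

Suppose first that $z_j$ ranges over $\R$. Then $D_j$ and $z_jD_j$ are smooth by $(*)$. Also $D_j(p)\ne0$, because its flow moves $p$. Hence $z_j$ is smooth.

Suppose now that $z_j$ is a half-line coordinate. Let $\rho$ be the coordinate of the same face in an adapted chart of $Z$. By $(*)$, the field $V=z_j\,\dd/\dd z_j$ is smooth. It vanishes on the face, so $V=\rho V'$ with $V'$ smooth. Off the seam, $\rho$ is a positive smooth multiple of $z_j$, by (G1). Therefore $V'\rho=1$ on the face, first off the seam and then everywhere by continuity. In particular $V'(p)\ne0$.

The field $z_jV$ is also smooth and vanishes on the face. Dividing by $\rho$, we see that $z_jV'$ is smooth, and hence so is $z_j$. Write $z_j=b\rho$, where $b$ is smooth, and positive off the face. Since $Vz_j=z_j$, we have off the face
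$$V(\log b)=1-V'\rho=O(\rho),\qquad V\rho\ge\rho/2.$$
The positive $z_j$-axis is an orbit of $V$ which tends to $p$, and $d(\log b)/d\rho$ is bounded along it. Thus $b(p)>0$. So $z_j$ is a defining function of its face, and $D_j=V'/b$ is smooth.

\Ndt (B) {\it Construction of $\ph$.} We have $D_jz_l=\delta_{jl}$, and the $z_j$ include defining functions of all the faces through $p$ in thick directions. We can therefore complete $z$ to a smooth chart $(\sigma,z)$ centred at $p$. In this chart
$$D_j=\dd_{z_j}+c_j(\sigma,z)\,\dd_\sigma,$$
with $c_j$ smooth. On the axis $z=0$ we have $\sigma=\ph(x)$, for a germ of homeomorphism $\ph$. We may assume that it is increasing. It is a diffeomorphism off 0, by (G1).

Let $\sigma(s,z)$ be the value of $\sigma$ at the point with broken coordinates $(\ph^{-1}(s),z)$. For $s\ne0$, it is obtained from $\sigma(s,0)=s$ by solving in succession the differential equations $\dd\sigma/\dd z_j=c_j(\sigma,z)$. By continuity this also holds for $s=0$. Thus $\sigma(s,z)$ is smooth, with $\dd_s\sigma(0,0)=1$, and $(s,z)=(\ph(x),z)$ is a smooth chart.

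\Ndt (C) {\it $\ph$ is a profile.} By $(*)$, the fields $x\,\dd_x=\nu\,\dd_s$ and $x_+\dd_x=\nu_+\dd_s$ are smooth. The function $\nu_+$ vanishes for $s\le0$, so it is flat at 0. It agrees with $\nu$ for $s\ge0$, so $\nu$ is flat at 0 as well.
\end{proof}

\subsection{One profile for all cubes}

\begin{proof}[Proof of Theorem \ref{class}]
Two profiles define the same structure near a point of a seam if and only if they are equivalent. This proves uniqueness.

Given a gluing rule, Proposition \ref{local} attaches an equivalence class of profiles to each point of each seam. By \ref{seam}, it does not depend on the broken chart, and it is locally constant. So there is one class $\pi(u,v,C)$ for each component $C$ of the seam of $u+_iv$. By (G2) and (G3), it is unchanged by transpositions, by inclusions of summands, and by passing to a component of the seam of a face which is contained in $C$.

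We must compare two triples $(u,v,C)$ and $(u',v',C')$. By transposing, we assume that both concatenations are in direction 1. By taking faces, we remove the directions which are thin along $C$, and those which are thin along $C'$. Replacing a pair of $n$-cubes by their cylinders $E_{n+1}$ does not change the class, since the old pair is a face of the new one. We can thus assume that both pairs have the same degree $n\ge2$, and are thick in all directions along $C$ and $C'$.

Consider the consecutive cubes $E_{n+1}(u\sqcup u')$ and $E_{n+1}(v\sqcup v')$. Choose broken charts at interior points of $C\times[0,1]$ and $C'\times[0,1]$, whose images contain the closed unit ball. Remove the two centres, and identify the two punctured open balls by
$$q\mapsto(1-|q|)\,q/|q|.$$
This map preserves each of the half-spaces $x\ge0$ and $x\le0$. We obtain a new pair of 1-consecutive smooth $(n+1)$-cubes, whose negative face in direction $n+1$ is still $(u\sqcup u',\,v\sqcup v')$.

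The new seam contains the connected sum of $C\times[0,1]$ and $C'\times[0,1]$, which is connected because their dimension is $k+n\ge2$. It contains both $C\times\{0\}$ and $C'\times\{0\}$. Therefore $\pi(u,v,C)=\pi(u',v',C')$. The last assertion follows from Theorem \ref{main}.
\end{proof}

\section{Other classes of differentiability}

The definition in \ref{cubes} makes sense in class $C^r$, for $r=0,1,\dots,\infty,\omega$. We determine when the corresponding cubes can be glued naturally.

\subsection{The range of validity}

\begin{thm}\label{range}
Let $k\ge0$. The cubes of class $C^r$, with all their isomorphisms, admit a structure of symmetric weak cubical category lifting that of $\Cosp$ if and only if $r=0$ or $r=\infty$.
\end{thm}

\begin{proof}
The case $r=\infty$ follows from Theorem \ref{main}. For $r=0$, being a cube is a property of the cospan. It is preserved by concatenation, since broken charts are adapted $C^0$ charts.

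For $r=\omega$, let $g$ be the automorphism $(a,t)\mapsto(a,2t/(1+t))$ of the cylinder $E_1(S^k)$. The map $\id+_1g$ is the identity on an open subset of each component, without being the identity. It is therefore not analytic for any analytic structure.

For $1\le r<\infty$, apply the next proposition to two copies of $E_1E_1(S^k)$.
\end{proof}

\subsection{The obstruction in finite class}

\begin{prop}\label{finite}
Let $1\le r<\infty$. Let $u,v$ be $i$-consecutive $C^r$ cubes, with centres of dimension $d\ge2$ and a non-empty seam. There is no $C^r$ structure on the centre $Z$ of $u+_iv$ such that $\id+_ig$ is $C^r$ for every automorphism $g$ of $v$ with $\dd^-_ig=\id$.
\end{prop}

\begin{proof}
Suppose there is one. Take a point $p$ of the seam in the topological interior of $Z$. Identify a neighbourhood of $p$ with a neighbourhood of 0 in $\R\times\R^{d-1}$, by a broken chart $(x,z)$. Let $h$ be a chart at $p$ for the supposed structure. Thus $h$ is a homeomorphism between open subsets of $\R^d$.

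Let $g$ be a $C^r$ diffeomorphism of the half-space $x\ge0$, supported near 0 and fixing the boundary pointwise. Extend it by the identity. Then $hgh^{-1}$ is $C^r$, and is the identity on the open set $h(\{x<0\})$. By continuity:

\Ndt $(**)$ the map $hgh^{-1}$ has the $r$-jet of the identity at each point $h(0,z)$.

\smallskip
We show that $h$ is H\"older on none of the segments normal to the seam, and then that it is H\"older on almost all of them.

\Ndt (A) {\it For small $z$, the curve $x\mapsto h(x,z)$, $x\ge0$, is not H\"older at $0$.} Take $g(x,z)=(x/2,z)$ near 0. Fix a small $x>0$ and put $\delta_j=|h(2^{-j}x,z)-h(0,z)|$. By $(**)$ we have $\delta_{j+1}/\delta_j\to1$. So $\delta_j$ is not $O(2^{-j\theta})$ for any $\theta>0$.

\Ndt (B) {\it The map $h$ is a $C^r$ diffeomorphism on $x>0$.} This is a standard argument (cf.\ \cite{Ta}). Near a point $q$ with $x>0$, cut off the $d$ coordinate fields. By Lemma \ref{flow}, their flows are $C^r$ on $Z$. Composing them, we see that $t\mapsto h(q+t)$ is $C^r$ for small $t\in\R^d$. Small translations are local diffeomorphisms for both structures, so $h$ has locally constant rank. Being injective, it has rank $d$.

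\Ndt (C) {\it With $L=Dh(q)$, the product $\|L\|\,\|L^{-1}\|^r$ is bounded, for $q$ near $0$ in the half-space $x>0$.}

Otherwise there are distinct points $q_j\to0$ in this half-space with $\|L_j\|\,\|L_j^{-1}\|^r\ge j$. Choose unit vectors $a_j$ and unit linear forms $\lambda_j$ such that
$$|L_ja_j|=\|L_j\|,\qquad\|\lambda_jL_j^{-1}\|=\|L_j^{-1}\|.$$
Choose disjoint closed balls in $x>0$, with centres $q_j$ and radii $\rho_j\le1$. Let $\beta$ be a smooth function, supported in the unit ball and equal to 1 near 0. Put
$$g(q)=q+\sum_{j\ge j_0}\frac1j\,\beta\Big(\frac{q-q_j}{\rho_j}\Big)\,\big(\lambda_j(q-q_j)\big)^r\,a_j.$$
The terms have disjoint supports and $C^r$ norms $O(1/j)$, so the series converges in the $C^r$ norm. For large $j_0$, the map $g$ is a $C^r$ diffeomorphism to which $(**)$ applies. But, as $\zeta\to0$,
$$hgh^{-1}(h(q_j)+\zeta)=h(q_j)+\zeta+\frac1j\,(\lambda_jL_j^{-1}\zeta)^r\,L_ja_j+o(|\zeta|^r).$$
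The $r$-th derivative of $hgh^{-1}-\id$ at $h(q_j)$ therefore has norm at least 1. Since $h(q_j)\to h(0)$, this contradicts $(**)$.

\Ndt (D) {\it Conclusion.} Put $P=1+(d-1)/r$, so that $P>1$. Comparing singular values and using (C), we get
$$|\det L|\ \ge\ \|L\|\,\|L^{-1}\|^{-(d-1)}\ \ge\ c\,\|L\|^P\qquad(c>0),$$
on a small box $B=\,]0,\delta[\,\times\,]{-\delta},\delta[^{d-1}$. By the change of variables formula,
$$c\int_B\|Dh\|^P\ \le\ {\rm vol}\,h(B)\ <\ \infty.$$
Hence $\int_0^\delta|\dd_xh(x,z)|^P\,dx$ is finite for almost all $z$. For such a $z$, H\"older's inequality gives $|h(x,z)-h(0,z)|=O(x^{1-1/P})$. This contradicts (A).
\end{proof}

\subsection{Comments}
Exactly one derivative is lost. For $C^r$ transition maps, the functions $a,b$ of Lemma \ref{broken} are $C^{r-1}$, and the same proof yields a natural $C^{r-1}$ structure on each concatenation.

This also locates the gap in Remark 2 of \cite{Pa}. There, the function $a$ is claimed to become $C^r$ after a flat change of the normal variable. Such a change does not affect the restriction of $a$ to the boundary, which need only be $C^{r-1}$.

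\section{Transversal maps and units}

We end by showing that the remaining restrictions in Theorem \ref{main} are forced.

\subsection{The maps which can be concatenated}
Let $f$ be a transversal map of smooth cubes, whose central component is smooth and preserves thick and thin directions. We call it {\it nowhere flat} if, for every point $p$ and every half-line coordinate $x'_i$ at $f(p)$, the function $x'_i\circ f$ is not flat at $p$.

Regular maps are nowhere flat and, for a slow profile, can be concatenated with cylinders. The converse holds for every gluing rule.

\begin{prop}
Let $\ph$ be any profile and let $f\colon u\to u'$ be nowhere flat. If all the maps $E_i(\dd^-_if)+_if$ and $f+_iE_i(\dd^+_if)$ are $C^1$, then $f$ is regular.
\end{prop}

\begin{proof}
Let $f(p)\in X'^-_i$, where $i$ is a thick direction; positive faces are treated symmetrically. Put $F=x'_i\circ f\ge0$. Then $\ph\circ F$ is the restriction to $X$ of a component of the $C^1$ map $E_i(\dd^-_if)+_if$. Since $F$ is not flat at $p$, there are a ray from $p$ into the interior of the sector and an integer $M$ such that $F\ge t^M$ on this ray, for small values of its parameter $t$.

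If $p\notin X^-_i$, then $p$ is off the seam. But Lemma \ref{prof}(a) gives $\ph F\ge t^{1/2}$ on the ray, while $\ph F(p)=0$. This is impossible for a $C^1$ function, so $p\in X^-_i$.

Take an adapted chart $(x,z)$ at $p$, with $x=x_i$. The function $H(s,z)=\ph F(x,z)$ is $C^1$. Moreover $\dd_sH(0,0)=1$, since $H$ is continued by $s$ on the cylinder.

Write the ray as $z=xz_0$, increasing $M$ so that $F(x,xz_0)\ge x^M$. Since $H$ is Lipschitz in $z$,
$$\ph F(x,xz_0)-\ph F(x,0)=O(x).$$
On the other hand, Lemma \ref{prof}(a) gives, for small $x>0$,
$$\ph(x^M)-\ph(x^M/2)=\int_{x^M/2}^{x^M}\omega(\xi)\,\frac{d\xi}{\xi}\ \ge\ x^{1/2}.$$
Hence $F(x,0)\ge x^M/2$, and $F(\cdot,0)$ vanishes to a finite order $m\ge1$. Write
$$F(x,z)=\sum_{j\le m}a_j(z)x^j+x^{m+1}R(x,z),$$
where $R$ is smooth, $a_m(0)>0$ and $a_j(0)=0$ for $j<m$. It suffices to prove that these lower coefficients vanish near 0.

If not, there are points $z_l\to0$ such that $x_l=\max_{j<m}|a_j(z_l)|^{1/(m-j)}$ is positive. Note that $x_l\to0$. Along a subsequence, the functions $F(x_l\xi,z_l)/x_l^m$ converge, with their first derivatives in $\xi$, to a polynomial $P(\xi)$. It has positive leading coefficient and is not a monomial.

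Where $x$ and $F$ are positive we have
$$\dd_sH=\frac{\omega(F)}{\omega(x)}\cdot\frac{x\,\dd_xF}{F}.$$
Evaluate this at $(x_l\xi,z_l)$, for a fixed large $\xi$, and use Lemma \ref{prof}(a). We get
$$\frac{\omega(x_l^m)}{\omega(x_l)}\cdot\frac{\xi P'(\xi)}{P(\xi)}\ \longrightarrow\ 1\qquad(l\to\infty).$$
The first factor does not depend on $\xi$. So $\xi P'/P$ is constant for large $\xi$, and $P$ is a monomial, a contradiction.
\end{proof}

\subsection{Comments}
(a) Thin degeneracies are necessary. In any weak double category, the special endomaps of a unit $e_1(A)$ commute, by the Eckmann--Hilton argument. A non-empty $(k+1)$-dimensional cobordism has non-commuting diffeomorphisms supported in its interior. It therefore cannot be a unit with invertible comparisons, once all diffeomorphisms are transversal maps.

\Ndt (b) No gluing rule makes the inclusions of $u$ and $v$ in $u+_iv$ smooth at a point of the seam. By Theorem \ref{class} and Lemma \ref{prof}(a), they are not even H\"older there.

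\Ndt (c) The extension of the cohomotopy field theories of \cite{G2} to higher cubical degree, also proposed in \cite{G3}, is not treated here.

\begin{thebibliography}{HMM}

\bibitem[BM]{BM} M. B\"okstedt and I. Madsen, {\it The cobordism category and Waldhausen's K-theory}, arXiv:1102.4155.

\bibitem[CS]{CS} D. Calaque and C. Scheimbauer, {\it A note on the $(\infty,n)$-category of cobordisms}, Algebr. Geom. Topol. 19 (2019), 533--655.

\bibitem[FP]{FP} J. Faria Martins and T. Porter, {\it A categorification of Quinn's finite total homotopy TQFT with application to TQFTs and once-extended TQFTs derived from strict omega-groupoids}, arXiv:2301.02491.

\bibitem[FV]{FV} M. Feshbach and A. A. Voronov, {\it A higher category of cobordisms and topological quantum field theory}, arXiv:1108.3349.

\bibitem[GP]{GP} D. Grady and D. Pavlov, {\it Higher categories of bordisms with geometric structures}, arXiv:2605.03453.

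\bibitem[G1]{G1} M. Grandis, {\it Higher cospans and weak cubical categories (Cospans in Algebraic Topology, I)}, Theory Appl. Categ. 18 (2007), 321--347.

\bibitem[G2]{G2} M. Grandis, {\it Collared cospans, cohomotopy and TQFT (Cospans in Algebraic Topology, II)}, Theory Appl. Categ. 18 (2007), 602--630.

\bibitem[G3]{G3} M. Grandis, {\it Cubical cospans and higher cobordisms (Cospans in Algebraic Topology, III)}, J. Homotopy Relat. Struct. 3 (2008); arXiv:0806.2359.

\bibitem[HMM]{HMM} A. Hassell, R. Mazzeo and R. B. Melrose, {\it Analytic surgery and the accumulation of eigenvalues}, Comm. Anal. Geom. 3 (1995), 115--222.

\bibitem[Jo]{Jo} D. Joyce, {\it Manifolds with analytic corners}, arXiv:1605.05913.

\bibitem[Kl]{Kl} B. Kloeckner, {\it Almost homogeneous manifolds with boundary}, Trans. Amer. Math. Soc. 361 (2009), 6729--6740.

\bibitem[La]{La} G. Laures, {\it On cobordism of manifolds with corners}, Trans. Amer. Math. Soc. 352 (2000), 5667--5688.

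\bibitem[Li]{Li} J. Lillig, {\it A union theorem for cofibrations}, Arch. Math. 24 (1973), 410--415.

\bibitem[MZ]{MZ} D. Montgomery and L. Zippin, {\it Topological transformation groups}, Interscience, 1955.

\bibitem[Mo]{Mo} J. C. Morton, {\it Double bicategories and double cospans}, arXiv:math/0611930.

\bibitem[Pa]{Pa} K. Parkhe, {\it Smooth gluing of group actions and applications}, Proc. Amer. Math. Soc. 143 (2015); arXiv:1210.2325.

\bibitem[Ta]{Ta} F. Takens, {\it Characterization of a differentiable structure by its group of diffeomorphisms}, Bol. Soc. Brasil. Mat. 10 (1979), 17--25.

\bibitem[To]{To} F. Torzewska, {\it Topological quantum field theories and homotopy cobordisms}, arXiv:2208.14504.

\bibitem[Ts]{Ts} T. Tsuboi, {\it $\Gamma_1$-structures avec une seule feuille}, Ast\'erisque 116 (1984), 222--234.

\end{thebibliography}

\end{document}
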